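\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{nota}[theo]{Notation}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\newcommand{\Rr}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\rC}{\mathring C}
\newcommand{\rH}{\mathring H}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Traveling gravity waves for Darcy flow at arbitrary speed]{Traveling gravity waves for Darcy flow at arbitrary speed:\\ existence, uniqueness and a sharp stability criterion}
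\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We consider periodic gravity waves on a Darcy fluid driven by a moving surface pressure, with no smallness assumption on the pressure or the speed. In two dimensions we show that a traveling wave exists exactly when the depth exceeds an explicit threshold, and that it is unique. In every dimension we show that a wave is asymptotically stable if and only if it satisfies the Rayleigh-Taylor condition, and we continue the known slow waves until this condition fails or the surface meets the bottom. In dimension three and higher we construct pressures of class $C^{k,\alpha}$ that generate no fast wave of that class.
\end{abstract}
\maketitle

\section{Introduction}
A wave of permanent form on a viscous fluid needs a source of energy that travels with it. The rigorous theory of such waves began with Leoni-Tice \cite{LeT}, who obtained small solutions of the forced free boundary Navier-Stokes equations. For flows obeying Darcy's law, Nguyen-Tice \cite{NT} constructed small waves and showed that the periodic ones produced by a surface pressure are asymptotically stable.

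Large waves for Darcy flow have been found in three ways. With surface tension, Nguyen \cite{Ng} obtained a connected set of them by degree theory. Without surface tension, Brownfield-Nguyen \cite{BN} perturbed the state of rest under a large pressure. Their waves are locally unique and stable, but must be slow. More recently, Nguyen-Stevenson \cite{NS} used conformal variables and degree theory to construct a connected set of waves with prescribed speed, in two dimensions and finite depth. Along that set either the forcing is unbounded or the free boundary degenerates, and it is left undecided which of these occurs and whether the waves overturn. See \cite{BaN} for large waves in Stokes and Navier-Stokes flows. These works lead to two questions:

(I) For which pressures and speeds is there a wave, and is it unique?

(II) Which waves are stable?

In the setting of \cite{BN}, we answer (I) in two dimensions and (II) in all dimensions. We also show that the two-dimensional answer to (I) is false in higher dimensions.

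\subsection{Darcy flow under a moving surface pressure}
Let $\T^d=\Rr^d/(2\pi\mathbb Z)^d$ and $b\in(0,\infty]$, where $b=\infty$ stands for infinite depth. The fluid occupies
\[
\Omega_\eta=\{(x,y)\in\T^d\times\Rr:\ -b<y<\eta(x)\}.
\]
Its free boundary $\Sigma_\eta=\{y=\eta(x)\}$ has normal $N=(-\na\eta,1)$, and we always assume $\eta>-b$. The velocity and pressure satisfy $u+\na p=-e_y$ and $\di u=0$. The bottom is impermeable, and $\Sigma_\eta$ moves with the fluid and carries the pressure $\phi(x-\gamma te_1)$. In the frame moving with speed $\gamma$, the problem reads (see \cite{NT,BN})
\begin{equation}\label{eq:dyn}
\p_t\eta=\cF(\eta):=\gamma\p_1\eta-G[\eta](\eta+\phi),
\end{equation}
where $G[\eta]$ is the Dirichlet-Neumann operator. We normalize $\phi$ to have mean zero. A \emph{traveling wave} is a solution of $\cF(\eta)=0$ that has mean zero and belongs to $C^{1,\alpha}(\T^d)$ for some $\alpha\in(0,1)$.

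For any surface $\eta$, let $\psi$ be the harmonic extension of $\eta+\phi$ to $\Omega_\eta$, and put
\[
V=\phi+\gamma x_1,\qquad \Phi=\psi+\gamma x_1,\qquad P=\psi-y-\phi=\Phi-y-V.
\]
Then $P=0$ on $\Sigma_\eta$ and $\cF(\eta)=-N\cdot\na\Phi|_{\Sigma_\eta}$. We define $a=a[\eta]=-\p_yP|_{\Sigma_\eta}$ and $W=\na_x\Phi|_{\Sigma_\eta}$. Since $\na P=-aN$ on $\Sigma_\eta$,
\begin{equation}\label{eq:aW}
a=\frac{1-G[\eta](\eta+\phi)-\na\phi\cdot\na\eta}{1+|\na\eta|^2}=\frac{1+\cF(\eta)-\na V\cdot\na\eta}{1+|\na\eta|^2},\qquad W=\na V+a\na\eta.
\end{equation}
The \emph{Rayleigh-Taylor condition} is
\begin{equation}\label{RT}\tag{RT}
\min_{\T^d}a[\eta]>0.
\end{equation}
For a traveling wave it is the pointwise inequality $(\gamma e_1+\na\phi)\cdot\na\eta<1$.

\subsection{Main results}
For $d=1$, let $\sigma=1$ if $\gamma\ge0$ and $\sigma=-1$ otherwise, and set
\[
b_*(\phi,\gamma)=\frac1{2\pi}\int_0^{2\pi}\sup_{\tau\ge0}\big\{\phi(x-\sigma\tau)-\phi(x)-|\gamma|\tau\big\}\,dx.
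\]
This is the mean depth of the water that would be trapped in the hollows of the graph of $V$.

\begin{theo}\label{th:2D}
Let $d=1$, $k\ge1$, $\alpha\in(0,1)$, $\phi\in\rC^{k,\alpha}(\T)$, $\gamma\in\Rr$ and $b\in(0,\infty]$. A traveling wave exists if and only if $b>b_*(\phi,\gamma)$. It is then unique and belongs to $\rC^{k,\alpha}(\T)$. If $\phi$ is smooth, the wave depends analytically on $\gamma$ in every Sobolev norm.
\end{theo}

Note that $0\le b_*(\phi,\gamma)\le b_*(\phi,0)=\max\phi$. Hence the hypothesis $-\phi>-b$ of \cite[Theorem 1.1]{BN} gives a unique wave at \emph{every} speed. In infinite depth there is no condition at all, and the wave is given by the explicit formula \eqref{eq:explicit}. For this class of pressures, Remark \ref{rem:NS} also rules out overturning and decides the alternative in \cite{NS}.

The next result replaces the smallness of $\eta_*+\phi$ required in \cite[Theorem 1.2]{BN} by a necessary and sufficient condition.

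\begin{theo}\label{th:stab}
Let $d\ge1$, $b\in(0,\infty]$, $\Rr\ni s>1+\frac d2$ and $\phi\in\rH^{s+1}(\T^d)$. Let $\eta_*\in\rH^{s+1}(\T^d)$ be a traveling wave of any speed.

(i) If $\eta_*$ satisfies \eqref{RT}, there are $\eps,c,C>0$ with the following property. For $f_0\in\rH^s$ with $\|f_0\|_{H^s}<\eps$, equation \eqref{eq:dyn} has a unique solution $\eta\in C([0,\infty);H^s)$ with $\eta(0)=\eta_*+f_0$, and
\[
\|\eta(t)-\eta_*\|_{H^s}\le Ce^{-ct}\|f_0\|_{H^s},\qquad t\ge0.
\]

(ii) If $\eta_*$ does not satisfy \eqref{RT}, then for all $\eps,T,M>0$ there is $f_0\in\rC^\infty$ with $\|f_0\|_{H^s}<\eps$ for which no solution $\eta\in C([0,T];H^s)$ with $\eta(0)=\eta_*+f_0$ obeys
\begin{equation}\label{eq:M}
\|\eta(t)\|_{H^s}\le M,\qquad \eta(t)+b\ge 1/M\qquad\text{for all }t\in[0,T].
\end{equation}
\end{theo}

When $\eta_*+\phi$ is small, $a$ is close to $1$, so (i) covers the waves of \cite{BN}. Case (ii) occurs as well, even for waves that are almost flat.

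\begin{coro}\label{coro}
Let $d=1$ and $\phi\in\rC^\infty(\T)$. For all sufficiently large $|\gamma|$, the unique traveling wave is asymptotically stable if $\max G[0]\phi<1$, and unstable if $\max G[0]\phi>1$. For $\phi=A\cos x$ the threshold is $|A|\tanh b=1$.
\end{coro}

In any dimension, the slow waves of \cite{BN} can be followed until they lose stability or reach the bottom.

\begin{theo}\label{th:branch}
Let $d\ge1$, $b\in(0,\infty]$ and $\phi\in\rC^{1,\alpha}(\T^d)$.

(i) At each speed, at most one traveling wave satisfies \eqref{RT}. If there is one and $b=\infty$, it is the only traveling wave of that speed.

(ii) Let $\phi$ be smooth and $b>\max\phi$. There are an open interval $I\ni0$ and an analytic curve $I\ni\gamma\mapsto\eta_\gamma$ of smooth traveling waves satisfying \eqref{RT}, with $\eta_0=-\phi$, such that
\[
\min_{\T^d}\min\{a[\eta_\gamma],\ \eta_\gamma+b\}\to0
\]
as $\gamma$ tends to a finite endpoint of $I$.
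\end{theo}

One might hope that Theorem \ref{th:2D} extends to all dimensions. It does not. Let $\bar\phi$ denote the average of $\phi$ in $x_1$.

\begin{theo}\label{th:non}
(i) Let $d\ge1$, $b=\infty$, $\phi\in\rC^{1,\alpha}(\T^d)$ and $\min a[-\bar\phi]<0$. If $|\gamma|$ is large enough, no traveling wave satisfies $a\ge0$.

(ii) Let $d\ge2$, $k\ge1$ and $\alpha\in(0,1)$. There is $\phi_\sharp\in\rC^{k,\alpha}(\T^d)$ with the following property. If $\phi=\phi_0+\eps\phi_\sharp$ with $\phi_0\in\rC^\infty$ and $\eps\ne0$, then every traveling wave of class $C^{k,\alpha}$ satisfies \eqref{RT}, whatever the speed and the depth.

In particular, if $d\ge2$, $b=\infty$ and $\eps\ne0$ is small, the pressure $2\cos x_1+\eps\phi_\sharp$ has no traveling wave in $\rC^{k,\alpha}$ for large $|\gamma|$.
\end{theo}

Thus \cite[Theorem 1.1]{BN} cannot be extended to all speeds when $d\ge2$. We do not determine whether, for $d\ge2$, a \emph{smooth} pressure always has a wave at the speeds where \eqref{RT} cannot hold. By Theorem \ref{th:stab}, a smooth wave of this kind is unstable.

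The main observation behind Theorem \ref{th:2D} is that a linear correction of the conformal map of the fluid sends the unknown surface to the known curve $y=-V(x)$. Up to a constant factor, the corrected map is the Zhukovskii function of seepage theory \cite{PK}. Our comparison arguments adapt ideas from the dam problem \cite{CC} and from the unforced Muskat problem \cite{AMS,DGN}. The role of \eqref{RT} in local well-posedness is well known; see for instance \cite{EMW,NP}. The point of Theorem \ref{th:stab} is that \eqref{RT} also excludes every low frequency instability.

Section \ref{sec:DN} contains the tools on the Dirichlet-Neumann operator. Theorem \ref{th:2D} is proven in Section \ref{sec:2D}. We study the linearized operator in Section \ref{sec:lin} and prove Theorem \ref{th:stab} in Section \ref{sec:stab}. Section \ref{sec:high} treats Theorems \ref{th:branch} and \ref{th:non}.

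\begin{nota}
A ring, as in $\rC^{k,\alpha}$ or $\rH^s$, indicates mean zero. We write $T_q$ for the paradifferential operator with symbol $q$ and $\Delta_j$ for the Littlewood-Paley projections. Given $s>1+\frac d2$, we fix $\delta\in(0,\frac12]$ with $\delta<s-1-\frac d2$, so that $H^{s-1}\subset C^\delta$.
\end{nota}

\section{The Dirichlet-Neumann operator}\label{sec:DN}
\subsection{Known results}
The harmonic extension of $g$ is the bounded harmonic function $v$ in $\Omega_\eta$ with $v|_{\Sigma_\eta}=g$ and, if $b<\infty$, $\p_yv|_{y=-b}=0$. If $b=\infty$, $\na v$ decays exponentially with depth. By definition, $G[\eta]g=N\cdot\na v|_{\Sigma_\eta}$.

If $\eta,g\in C^{k,\alpha}$ with $k\ge1$, then $v\in C^{k,\alpha}(\overline{\Omega}_\eta)$. The operator $G[\eta]:C^{k,\alpha}\to\rC^{k-1,\alpha}$ is bounded, its kernel consists of the constants, and it is a locally Lipschitz function of $\eta\in C^{k,\alpha}$ \cite[Section 2]{Ng}. If $\eta$ is smooth, $G[\eta]$ is a classical pseudodifferential operator with principal symbol
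\[
\lambda(x,\xi)=\big((1+|\na\eta|^2)|\xi|^2-(\na\eta\cdot\xi)^2\big)^{1/2}\ge|\xi|.
\]

\begin{prop}\label{prop:known}
Let $s>1+\frac d2$ and $\frac12\le r\le s$.

(i) \textup{(\cite[Chapter 3 and Appendix A]{La})} The map $\eta\mapsto G[\eta]$ is analytic from $\{\eta\in H^s:\eta>-b\}$ to the bounded operators $H^r\to H^{r-1}$. For $g\in H^s$ with harmonic extension $v$, the derivative of $G[\eta]g$ in the direction $f$ is
\[
-G[\eta]\big(f\,\p_yv|_{\Sigma_\eta}\big)-\di\big(f\,\na_xv|_{\Sigma_\eta}\big).
\]

(ii) \textup{(\cite[Theorem 3.12 and Proposition 3.13]{ABZ})} If $\|\eta\|_{H^s}\le M$ and $\eta+b\ge1/M$, then $\|G[\eta]\|_{H^r\to H^{r-1}}\le C(M)$. If moreover $r\le s-\frac12$, then $\|G[\eta]-T_\lambda\|_{H^r\to H^{r-1+\delta}}\le C(M)$.
\end{prop}

These results are stated on $\Rr^d$, and their proofs apply on $\T^d$. Infinite depth reduces to a strip by imposing $\p_yv=|D|v$ on a deep horizontal plane. By (i), for $\phi\in H^s$ the map $\cF$ is analytic from $H^s$ to $\rH^{s-1}$, and
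\begin{equation}\label{eq:L}
\cF'(\eta)f=-G[\eta](af)+\di(Wf).
\end{equation}

We also use the basic rules of paradifferential calculus \cite{Me}. For symbols of orders $m,m'$ that are $C^\delta$ in $x$, the operator $T_qT_{q'}-T_{qq'}$ has order $m+m'-\delta$. If $q$ has order one and $\RE q\ge c|\xi|$, then $T_q$ satisfies G\aa rding's inequality. Finally, $fg-T_fg-T_gf\in H^{s-1+\delta}$ for $f,g\in H^{s-1}$.

\subsection{Comparison principles}
The function $-\p_yP=1-\p_y\psi$ is harmonic and equals $1$ at the bottom (or tends to $1$ if $b=\infty$). The maximum principle therefore gives
\begin{equation}\label{eq:Ppos}
-\p_yP\ge\min\{1,\min a\}\ \text{ in }\Omega_\eta,\qquad\text{and}\qquad a\ge0\ \Longrightarrow\ -\p_yP>0,\ P>0\ \text{ in }\Omega_\eta.
\end{equation}

Our first lemma allows a tilted bottom. Let $\beta\in C^1(\Rr^d)$ be the sum of a linear function $l$ and a periodic function. We work modulo the translations $(n,l(n))$, $n\in(2\pi\mathbb Z)^d$, and call a function periodic if it is invariant under them.

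\begin{lemm}\label{lem:order}
For $j=1,2$, let $D_j=\{\beta(x)<y<\eta_j(x)\}$, where $\eta_j-\beta\in C^1(\T^d)$ is positive. Let $\Phi_j\in C^1(\overline D_j)$ be harmonic, with periodic gradient and zero normal derivative on $\p D_j$. Suppose there is a function $U$ such that each $P_j=\Phi_j-U$ is periodic, positive in $D_j$, and zero on $\{y=\eta_j\}$. Then $P_1-P_2$ does not change sign in $D=D_1\cap D_2$.
\end{lemm}

\begin{proof}
The function $u=P_1-P_2=\Phi_1-\Phi_2$ is harmonic and periodic in the Lipschitz domain $D$. On the top of $D$, $u$ is positive exactly on the part $S$ lying over $\{\eta_2<\eta_1\}$. On $S$ we have $\p_\nu u=\p_\nu\Phi_1$, while $\p_\nu\Phi_1=0$ almost everywhere on $\p D\setminus S$. With $\theta_\eps(t)=\min\{t_+/\eps,1\}$, it follows that as $\eps\to0$,
\[
\int_D\theta_\eps'(u)|\na u|^2=\int_{\p D}\theta_\eps(u)\p_\nu u\longrightarrow\int_S\p_\nu\Phi_1=\int_{\p D}\p_\nu\Phi_1=0.
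\]
Hence, for $\chi\in C_c^\infty(D)$,
\[
\int_D\na u_+\cdot\na\chi=\lim_{\eps\to0}\int_D\theta_\eps(u)\na u\cdot\na\chi=-\lim_{\eps\to0}\int_D\chi\,\theta'_\eps(u)|\na u|^2=0.
\]
So $u_+$ is harmonic, and it is either zero or everywhere positive.
\end{proof}

In infinite depth we can compare a wave with an arbitrary surface.

\begin{lemm}\label{lem:slide}
Let $b=\infty$ and $\phi\in\rC^{1,\alpha}$, and let $\eta$ be a traveling wave with $a[\eta]\ge0$. Let $\rho\in C^{1,\alpha}(\T^d)$, and denote by $P_\rho$ the function $P$ associated with $\rho$.

(i) If $\cF(\rho)=0$, then $\rho-\eta$ is constant.

(ii) If $\|\rho\|_{C^{1,\alpha}}\le M$, then $P_\rho(x,y)\ge-C\|\cF(\rho)\|_{L^\infty}$ whenever $1/M\le\rho(x)-y\le M$. The constant $C$ depends only on $(d,\alpha,M)$.
\end{lemm}

\begin{proof}
Let $t=\max(\rho-\eta)$, attained at $x_0$. In $\Omega_\rho$ define
\[
u(x,y)=P_\eta(x,y-t)-P_\rho(x,y)=\Phi_\eta(x,y-t)+t-\Phi_\rho(x,y).
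\]
This function is bounded and harmonic. By \eqref{eq:Ppos} it is nonnegative on $\Sigma_\rho$, hence in $\Omega_\rho$. At $Z_0=(x_0,\rho(x_0))$ it vanishes, and $N\cdot\na u(Z_0)=\cF(\rho)(x_0)$ because $\na\rho(x_0)=\na\eta(x_0)$.

Hopf's lemma holds in $C^{1,\alpha}$ domains with uniform constants \cite{Wi}. Together with Harnack's inequality it gives $u\le C|N\cdot\na u(Z_0)|$ on the set in (ii). Since $P_\rho\ge-u$, this proves (ii). If $\cF(\rho)=0$, we get $u\equiv0$. Then $P_\eta(x,\rho(x)-t)=0$ for all $x$, and $\rho-t=\eta$ by \eqref{eq:Ppos}.
\end{proof}

\section{Existence and uniqueness of two-dimensional waves}\label{sec:2D}
Here $d=1$. If $\gamma=0$, the equation says $\eta=-\phi$, which is admissible exactly when $b>\max\phi=b_*(\phi,0)$. Reflecting $x$ if necessary, we assume from now on that $\gamma>0$.

\subsection{Conformal reformulation}
Let $\eta\in C^{1,\alpha}$, and view $\Omega_\eta$ as a periodic subset of $\mathbb C$. There are a unique $h\in(0,\infty]$ and a conformal map
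\[
z:S_h=\{-h<\IM\zeta<0\}\to\Omega_\eta
\]
sending $\Rr$ to $\Sigma_\eta$, with $z-\zeta$ bounded and $2\pi$-periodic. We have $h=\infty$ if and only if $b=\infty$. By the Kellogg-Warschawski theorem \cite{Po}, $z$ is $C^{1,\alpha}$ up to the boundary and $z'\ne0$ there. Write $z(\xi)=X(\xi)+iY(\xi)$ for $\xi\in\Rr$. Both boundaries are graphs, so $\RE z'>0$ on them, and therefore on $\overline S_h$.

Up to a constant, $\gamma\RE\zeta$ is the only harmonic function in $\Omega_\eta$ that has zero normal derivative and differs from $\gamma x$ by a bounded periodic function. Thus $\eta$ solves $\cF(\eta)=0$ if and only if, after a real translation of $\zeta$, we have $\Phi\circ z=\gamma\RE\zeta$. Equivalently,
\begin{equation}\label{eq:conf}
Y(\xi)+V(X(\xi))=\gamma\xi,\qquad\xi\in\Rr.
\end{equation}
Now set $\tilde z=z-i\gamma\zeta$. Then \eqref{eq:conf} becomes
\begin{equation}\label{eq:tilde}
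\tilde z=X-iV(X),\qquad \tilde z'=X'\big(1-iV'(X)\big)\qquad\text{on }\Rr.
\end{equation}
Since $\RE\tilde z'=\RE z'>0$ on the convex set $\overline S_h$, the map $\tilde z$ is injective. It sends the real axis onto the curve $y=-V(x)$, which does not depend on $\eta$.

\begin{prop}\label{prop:deep}
If $b=\infty$ and $\phi\in\rC^{k,\alpha}$, there is exactly one traveling wave, and it is of class $C^{k,\alpha}$.
\end{prop}

\begin{proof}
Let $\widetilde\Omega=\{y<-V(x)\}$. The function $w\mapsto\exp(-iw/(1-i\gamma))$ identifies the quotient of $\widetilde\Omega$ by the translation $2\pi(1-i\gamma)$ with a punctured $C^{k,\alpha}$ Jordan domain. Hence there is a conformal map $\tilde z:S_\infty\to\widetilde\Omega$ with $\tilde z-(1-i\gamma)\zeta$ bounded and periodic, and it is unique up to real translations of $\zeta$. It is $C^{k,\alpha}$ up to the boundary, and $\tilde z'\ne0$ there. As $\p\widetilde\Omega$ is a graph, $X=\RE\tilde z|_\Rr$ satisfies $X'>0$.

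It follows that $z=\tilde z+i\gamma\zeta$ has $\RE z'>0$. So $z$ maps $S_\infty$ conformally onto $\Omega_\eta$, where
\begin{equation}\label{eq:explicit}
\eta(x)=\gamma\big(X^{-1}(x)-x\big)-\phi(x),
\end{equation}
and \eqref{eq:conf} holds. Conversely, by \eqref{eq:tilde} every wave arises in this way. Translating $\zeta$ adds a constant to $\eta$, and exactly one translation gives mean zero.
\end{proof}

\begin{prop}\label{prop:unique}
If $b<\infty$, there is at most one traveling wave.
\end{prop}

\begin{proof}
Let $\eta_1,\eta_2$ be waves, with associated maps $z_j$ and $\tilde z_j$. On the bottom of the strip, $\RE\tilde z_j'>0$. Hence the image $\widetilde D_j$ of $\tilde z_j$ lies between the fixed graph $y=-V(x)$ and a lower $C^1$ graph, and both are invariant under the translation $2\pi(1-i\gamma)$. On $\widetilde D_j$ define
\[
\widetilde\Phi_j=\gamma\RE\tilde z_j^{-1},\qquad \widetilde P_j=\widetilde\Phi_j+y+b=\IM(z_j\circ\tilde z_j^{-1})+b.
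\]
The function $\widetilde\Phi_j$ is harmonic with zero normal derivative. The function $\widetilde P_j$ is periodic, positive in $\widetilde D_j$, and zero on the lower graph.

After the reflection $y\mapsto-y$, Lemma \ref{lem:order} applies with $\beta=V$. It shows that $\widetilde P_1-\widetilde P_2$ does not change sign. But $\widetilde P_j(x,-V(x))=\eta_j(x)+b$. So $\eta_1-\eta_2$ has one sign and mean zero, and it vanishes.
\end{proof}

\subsection{A priori estimates in finite depth}
\begin{lemm}\label{lem:h}
If $b<\infty$ and a traveling wave exists, then $b>b_*=b_*(\phi,\gamma)$ and
\[
h\ge\min\Big\{\frac{b-b_*}{2},\ \frac{(b-b_*)^2}{4\pi\gamma}\Big\}.
\]
\end{lemm}

\begin{proof}
Let $m(x)=\max_{x'\le x}V(x')$. The function $m-V$ is periodic and nonnegative, with mean $b_*$. Using \eqref{eq:conf}, set
\[
E(\xi)=Y(\xi)+b-(m-V)(X(\xi))=\gamma\xi+b-m(X(\xi)).
\]
For $\xi'\le\xi$ we have $V(X(\xi'))=\gamma\xi'-Y(\xi')<\gamma\xi+b$, so $E>0$. Since $\int_0^{2\pi}EX'\,d\xi=2\pi(b-b_*)$, we obtain $b>b_*$ and $E_0:=\max E\ge b-b_*$.

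Let $E(\xi_0)=E_0$. Because $m\circ X$ is nondecreasing, $E(\xi_0-t)\ge E_0-\gamma t$ for $t\ge0$. By the Cauchy-Riemann equations, the horizontal mean of $\IM z$ has slope one in $\IM\zeta$, so $Y+b$ has mean $h$. Therefore
\[
2\pi h\ge\int_0^{2\pi}E\,d\xi\ge\int_0^{2\pi}(E_0-\gamma t)_+\,dt\ge\tfrac12E_0\min\{2\pi,E_0/\gamma\}.\qedhere
\]
\end{proof}

\begin{lemm}\label{lem:apriori}
Let $b<\infty$, $\|\phi\|_{C^{k,\alpha}}\le M$ and $h_0>0$. Every traveling wave with $h\ge h_0$ satisfies
\[
\|X'\|_{C^{k-1,\alpha}}+\|\eta\|_{C^{k,\alpha}}\le C,\qquad X'\ge1/C,\qquad\eta+b\ge1/C,
\]
where $C$ depends only on $(k,\alpha,M,\gamma,h_0)$.
\end{lemm}

\begin{proof}
The function $F=\log\tilde z'$ is periodic, and $|\IM F|<\pi/2$. By \eqref{eq:tilde}, $\IM F=-\theta$ on $\Rr$, where $\theta=\arctan V'(X)$ and $|\theta|\le\theta_0:=\arctan(\gamma+M)<\pi/2$. Let $F_0$ be the bounded periodic holomorphic function in $S_\infty$ with $\IM F_0=-\theta$ on $\Rr$ and with real part of mean zero. On $\Rr$ we have $\RE F_0=\mathcal H\theta$, where $\mathcal H$ is the periodic Hilbert transform with the appropriate sign.

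The difference $F_1=F-F_0$ is real on $\Rr$, and $|\IM F_1|\le\pi$ in $S_h$. By reflection and interior estimates, all its derivatives of positive order are bounded on $\Rr$ in terms of $h_0$. Moreover,
\begin{equation}\label{eq:Xprime}
X'=\cos\theta\,\exp(\mathcal H\theta+F_1)\qquad\text{on }\Rr.
\end{equation}

Choose $r>1$ with $r\theta_0<\pi/2$. Zygmund's inequality \cite[Chapter VII]{Zy} gives $\int_0^{2\pi}e^{r|\mathcal H\theta|}\le C$. Since $\int_0^{2\pi}X'=2\pi$ and $F_1$ has bounded oscillation, \eqref{eq:Xprime} bounds $F_1$ from above and below. Hence $X'$ is bounded in $L^r$, and $\theta$ is bounded in $C^{\alpha(1-1/r)}$.

As $\mathcal H$ is bounded on H\"older spaces, \eqref{eq:Xprime} now gives $1/C\le X'\le C$. Then $\theta$ is bounded in $C^\alpha$, and so is $X'$. Iterating, $X'$ is bounded in $C^{k-1,\alpha}$. The bound for $\eta=\gamma X^{-1}-V$ follows, since $\eta$ has mean zero.

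Finally, the maximum principle gives $\RE z'\ge(1+\IM\zeta/h)\min X'$. Integrating this vertically, we get $Y+b\ge\frac h2\min X'$.
\end{proof}

\subsection{Nondegeneracy and continuation}
\begin{lemm}\label{lem:cone}
Let $h\in(0,\infty]$, and let $g$ be bounded, periodic and continuous on $\overline S_h$ and holomorphic in $S_h$. Suppose that $g(\Rr)$ lies in a double cone $\mathcal K=\{|\IM w|\le K|\RE w|\}$. If $h<\infty$, suppose also that $g(\Rr-ih)$ lies in a straight line. Then $\RE g$ does not change sign.
\end{lemm}

\begin{proof}
Regard $g$ as a function of $e^{-i\zeta}$ on an annulus or a disc. The image of each boundary circle has winding number zero about any point lying outside both $\mathcal K$ and the line. By the argument principle, $g$ omits all such points. If $g$ is not constant, $g(S_h)$ is open and connected. It must then lie in one of the two components of the interior of $\mathcal K$.
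\end{proof}

\begin{lemm}\label{lem:iso}
Let $b\in(0,\infty]$, and let $\phi$ and the traveling wave $\eta$ be smooth. Then $\cF'(\eta):\rH^s\to\rH^{s-1}$ is an isomorphism for every $s>\frac32$.
\end{lemm}

\begin{proof}
We have $W=\gamma\RE(1/z')>0$. So the operators $f\mapsto-tG[\eta](af)+(Wf)'$, $t\in[0,1]$, are elliptic, with principal symbols $-ta|\xi|+iW\xi$. As maps $\rH^s\to\rH^{s-1}$ they are Fredholm. Their index is zero, because the one with $t=0$ is invertible.

Let $f$ be a real element of the kernel of $\cF'(\eta)$; it is smooth. Let $v$ be the harmonic extension of $af$ and $v^*$ a conjugate function. Then
\[
\frac d{dx}v^*(x,\eta(x))=-G[\eta](af)=-(Wf)'.
\]
We may thus take $v^*=-Wf$ on $\Sigma_\eta$. Also, $v^*$ is constant on the bottom. The function $g=i(v+iv^*)$ is periodic and equals $f(W+ia)$ on $\Sigma_\eta$. Applying Lemma \ref{lem:cone} to $g\circ z$, we find that $Wf$ does not change sign. Since $f$ has mean zero, $f=0$.
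\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2D}]
By Propositions \ref{prop:deep} and \ref{prop:unique} and Lemmas \ref{lem:h} and \ref{lem:apriori}, it remains to prove existence for $b_*<b<\infty$, and the analytic dependence.

Suppose first that $\phi$ is smooth, and consider the pressures $t\phi$ for $t\in[0,1]$. From the definition, $b_*(t\phi,\gamma)\le b_*(\phi,\gamma)$. Lemmas \ref{lem:h} and \ref{lem:apriori} then show that the corresponding waves are bounded in every $C^{k,\alpha}$ and stay uniformly above the bottom. So the set of $t$ for which a wave exists is closed. It contains $0$, and it is open by Lemma \ref{lem:iso} and the implicit function theorem. Hence it contains $1$.

For $\phi\in\rC^{k,\alpha}$, we mollify. The mollified pressures are bounded in $C^{k,\alpha}$, and $b_*$ is continuous for uniform convergence. The same two lemmas give a subsequence of waves that converges in $C^{1,\alpha/2}$ to a wave in $\rC^{k,\alpha}$.

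Analyticity in $\gamma$ follows from uniqueness and the analytic implicit function theorem. We use Lemma \ref{lem:iso} for $\gamma\ne0$, and $\cF'(-\phi)=-G[-\phi]$ for $\gamma=0$.
\end{proof}

\begin{rema}\label{rem:NS}
No wave is lost by working with graphs. Suppose $z$ is a $C^{1,\alpha}$ conformal parametrization of a periodic traveling wave whose surface might overhang. Then \eqref{eq:conf} and \eqref{eq:tilde} still hold, and $\IM\tilde z'=-\gamma$ on the bottom. By Lemma \ref{lem:cone}, $\RE\tilde z'$ has one sign. Its mean is $1$, so it is positive in $S_h$. The bounded harmonic function $\arg\tilde z'$ has the H\"older continuous boundary values $-\arctan V'(X)$ almost everywhere on $\Rr$. Hence $\log\tilde z'$ is continuous up to $\Rr$, and $X'>0$.

In \cite{NS} the conformal depth $h$ is fixed, and the forcing may include a bulk force and depend on $y$. Consider the case treated here, with nonzero speed and gravity. By the above, the waves of \cite{NS} never overturn. By Lemma \ref{lem:apriori}, their $C^{1,\alpha}$ norm and their distortion stay bounded as long as the amplitude of the pressure does. So it is the amplitude that is unbounded in \cite[Theorem 1]{NS}.
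\end{rema}

\section{Linear dynamics under the Rayleigh-Taylor condition}\label{sec:lin}
We return to $d\ge1$, and write $\ell(x,\xi)=a\lambda-iW\cdot\xi$.

\begin{prop}\label{prop:lin}
Under the assumptions of Theorem \ref{th:stab} (i), the operator $\cL=\cF'(\eta_*)$ with domain $\rH^s$ generates an analytic semigroup on $\rH^{s-1}$. Its spectrum lies in $\{\RE\mu\le-c\}$ for some $c>0$.
\end{prop}

\begin{proof}
{\it Step 1. Generation.} By \eqref{eq:aW}, $a,W\in H^s$. The maps $f\mapsto af-T_af$ and $f\mapsto Wf-T_Wf$ are bounded from $H^{s-\delta}$ to $H^s$. Using \eqref{eq:L} and Proposition \ref{prop:known} (ii) with $s+1$ in place of $s$, we see that $\cL+T_\ell:H^s\to H^{s-1}$ is compact.

Since $\RE\ell\ge c|\xi|$, G\aa rding's inequality shows that $(T_\ell f,g)_{H^{s-1}}$ is a bounded form on $H^{s-1/2}$ that is coercive up to a multiple of the $H^{s-1}$ product. The associated operator has domain $H^s$ by ellipticity. So $-T_\ell$ generates an analytic semigroup on $H^{s-1}$, and so does its relatively compact perturbation $\cL$.

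The range of $\cL$ consists of functions of mean zero, so we may restrict to $\rH^{s-1}$. The resolvent is compact. It therefore suffices to exclude eigenvalues with $\RE\mu\ge0$.

{\it Step 2. Eigenvalues.} Let $\cL f=\mu f$, where $0\ne f\in\rH^s\subset C^{1,\delta}$ is complex valued and $\RE\mu\ge0$. Let $v$ be the harmonic extension of $af$, and put $v_\eps=(|v|^2+\eps^2)^{1/2}$. Then
\[
\Delta v_\eps=\frac{|\na v|^2-|\na v_\eps|^2}{v_\eps}\ge0.
\]
Multiply the equation by the trace of $\bar v/v_\eps$, take real parts and integrate. The Dirichlet-Neumann term contributes
\[
-\int_{\T^d}N\cdot\na v_\eps\,dx=-\int_{\Omega_{\eta_*}}\Delta v_\eps.
\]
Since $a>0$, the multiplier tends boundedly to $1_{\{f\ne0\}}\bar f/|f|$. So the transport term tends to $\int\di(W|f|)=0$, and
\[
0\le\RE\mu\,\|f\|_{L^1}=-\lim_{\eps\to0}\int_{\Omega_{\eta_*}}\Delta v_\eps\le0.
\]
Thus $\Delta v_\eps\to0$ in $L^1$, and $|v|$ is harmonic. It is not identically zero, hence it is positive in $\Omega_{\eta_*}$. From $0=\Delta|v|=|v|\,|\na(v/|v|)|^2$ we deduce that $v$ has constant argument. Then so does $f$, which contradicts $\int f=0$.
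\end{proof}

\section{Asymptotic stability and instability}\label{sec:stab}
\begin{proof}[Proof of Theorem \ref{th:stab} (i)]
We use the principle of linearized stability for fully nonlinear equations \cite[Theorem 9.1.2]{Lu}. Let $\cL$ generate an analytic semigroup on a Banach space $E_0$, with dense domain $E_1$ and spectrum in $\{\RE\mu\le-c\}$, $c>0$. Let $\mathcal N:E_1\to E_0$ be $C^2$ near $0$, with $\mathcal N(0)=0$ and $\mathcal N'(0)=0$. Then for small $f_0\in E_1$, the equation $\p_tf=\cL f+\mathcal N(f)$ has a solution in $C([0,\infty);E_1)$ with $f(0)=f_0$ and $\|f(t)\|_{E_1}\le Ce^{-ct/2}\|f_0\|_{E_1}$.

By Propositions \ref{prop:known} and \ref{prop:lin}, this applies with $E_0=\rH^{s-1}$, $E_1=\rH^s$ and $\mathcal N(f)=\cF(\eta_*+f)-\cL f$.

For uniqueness, let $g$ be the difference of two solutions with the same data. As long as both are near $\eta_*$, we have $\|\p_tg-\cL g\|_{H^{s-1}}\le\eps'\|g\|_{H^s}$ with $\eps'$ small. Analytic semigroups on Hilbert spaces have maximal $L^2$ regularity, so $g=0$ on that time interval. A continuity argument finishes the proof.
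\end{proof}

For part (ii) we need a paralinearization of the equation, in the spirit of \cite{ABZ,NP}, and a lemma for the borderline case $\min a=0$.

\begin{lemm}\label{lem:para}
If $\phi\in H^{s+1}$, $\|\eta\|_{H^s}\le M$ and $\eta+b\ge1/M$, then
\[
\|\p_1\cF(\eta)+T_\ell\p_1\eta\|_{H^{s-2+\delta}}\le C,
\]
where $C$ does not depend on $\eta$.
\end{lemm}

\begin{proof}
Write $G=G[\eta]$ and $f=\p_1\eta$. The functions $a$, $W$ and $f$ are bounded in $H^{s-1}$. Translation invariance and \eqref{eq:L} give
\[
\p_1\cF(\eta)=-G(af)+\di(Wf)-G\p_1\phi.
\]
This holds for smooth $\eta$, and by density in general. Let $\equiv$ denote equality up to terms bounded in $H^{s-2+\delta}$. By Proposition \ref{prop:known} (ii) with $r=s-1$,
\begin{align*}
G(af)&\equiv T_\lambda(T_af+T_fa)\equiv T_{a\lambda}f+T_fT_\lambda a\equiv T_{a\lambda}f+T_fGa,\\
\di(Wf)&\equiv T_W\cdot\na f+T_f\di W,
\end{align*}
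and $G\p_1\phi\equiv0$. Hence
\[
\p_1\cF(\eta)\equiv-T_\ell f+T_f(\di W-Ga)=-T_\ell f+T_f\big(\cF'(\eta)1\big).
\]
The surfaces under consideration form a compact subset of $H^{s-\delta}$, and $\cF$ is analytic on that space. So $\cF'(\eta)1$ is bounded in $H^{s-1-\delta}\subset H^{s-2+\delta}$.
\end{proof}

\begin{lemm}\label{lem:border}
Under the assumptions of Theorem \ref{th:stab} (ii), there are $f_1\in\rC^\infty$, arbitrarily small in $H^s$, with $\min a[\eta_*+f_1]<0$.
\end{lemm}

\begin{proof}
We may assume that $a=a[\eta_*]\ge0$ and $a(x_0)=0$. Since $a\in C^{1,\delta}$, also $\na a(x_0)=0$. By \eqref{eq:Ppos} and Hopf's lemma, $N\cdot\na(1-\p_y\psi)<0$ at the surface point above $x_0$. As $\psi$ is harmonic, this normal derivative equals $\di W$. By \eqref{eq:aW}, $\di W(x_0)=\Delta\phi(x_0)$. Thus $\Delta\phi(x_0)<0$.

Let $A(\eta)=1+\cF(\eta)-\na V\cdot\na\eta$, which has the sign of $a[\eta]$. By \eqref{eq:aW} and \eqref{eq:L},
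\[
A'(\eta_*)f=-G[\eta_*](af)+\di(af\na\eta_*)+f\Delta\phi.
\]
Take $f_n=\chi(n(x-x_0))$ minus its mean, where $\chi\in C_c^\infty$ and $\chi(0)=1$. Since $a$ and $\na a$ vanish at $x_0$, we have $af_n\to0$ in $C^{1,\delta/2}$. Therefore $(A'(\eta_*)f_n)(x_0)\to\Delta\phi(x_0)<0$. Fix $n$ large, and take $f_1=tf_n$ with $t>0$ small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:stab} (ii)]
Choose $f_1$ as in Lemma \ref{lem:border} with $\|f_1\|_{H^s}<\eps/2$, and let
\[
f_0=f_1+n^{-s-\delta/4}\cos(nx_1).
\]
Then $\|f_0\|_{H^s}<\eps$ for large $n$. Suppose that for every large $n$ there is a solution $\eta$ satisfying \eqref{eq:M}. All constants below are independent of $n$.

The derivative $\p_t\eta$ is bounded in $H^{s-1}$, so $\|\eta(t)-\eta(0)\|_{H^{s-\delta}}\le Ct^\delta$. The map $\eta\mapsto a[\eta]$ is continuous from $H^{s-\delta}$ to $C^0$. Hence there are a ball $B$ and numbers $c>0$ and $T'\in(0,T]$ such that $a[\eta(t)]\le-c$ on $B\times[0,T']$ for large $n$.

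Take $\chi,\tilde\chi\in C_c^\infty(B;[0,1])$ with $\chi\not\equiv0$ and $\tilde\chi=1$ on the support of $\chi$. The symbol $q=-\tilde\chi\ell+(1-\tilde\chi)|\xi|$ satisfies $\RE q\ge c'|\xi|$ and $q\chi=-\ell\chi$. By Lemma \ref{lem:para} and symbolic calculus, $u=\chi\p_1\eta$ solves
\[
\p_tu=T_qu+R,\qquad\|R\|_{H^{s-2+\delta}}\le C.
\]
The commutators $[\Delta_j,T_q]$ are uniformly of order $1-\delta$, and $u$ is bounded in $H^{s-1}$. So G\aa rding's inequality gives, for large $j$,
\[
\frac d{dt}\|\Delta_ju\|_{L^2}\ge c''2^j\|\Delta_ju\|_{L^2}-C2^{-j(s-2+\delta)}.
\]
Integrating backward from $T'$, we find
\[
\|\Delta_ju(0)\|_{L^2}\le Ce^{-c''2^jT'}+C2^{-j(s-1+\delta)}.
\]
Thus $u(0)$ is bounded in $H^{s-1+\delta/2}$. But by the choice of $f_0$, its norm in that space grows like $n^{\delta/4}$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
For large $|\gamma|$, the map $\eta\mapsto\gamma^{-1}\p_x^{-1}G[\eta](\eta+\phi)$ is a contraction on a fixed small ball of $\rH^{s+1}$. Its fixed point is the unique wave, and it has norm $O(1/|\gamma|)$. By \eqref{eq:aW}, $a\to1-G[0]\phi$ uniformly as $|\gamma|\to\infty$. Now apply Theorem \ref{th:stab}.
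\end{proof}

\section{Continuation and nonexistence in higher dimensions}\label{sec:high}
\begin{proof}[Proof of Theorem \ref{th:branch}]
(i) For $b=\infty$, this is Lemma \ref{lem:slide} (i). For $b<\infty$, let $\eta_1,\eta_2$ be waves satisfying \eqref{RT}. By \eqref{eq:Ppos}, Lemma \ref{lem:order} applies with $\beta=-b$ and $U=y+V$. On the top of $\Omega_{\eta_1}\cap\Omega_{\eta_2}$, the function $P_1-P_2$ has the sign of $\eta_1-\eta_2$. So the two waves are ordered, and they coincide because both have mean zero.

(ii) {\it Step 1. A priori bounds.} Let $\eta\in C^3$ be a wave with $|\gamma|\le1/c$, $a\ge c$ and $\eta+b\ge c$, where $c\in(0,1)$. We claim that $\eta$ is smooth, and bounded in each $C^m$ in terms of $(m,c,\phi)$.

On $\Sigma_\eta$, the vector $\na P$ is normal and $\na\Phi=\na P+\na(y+V)$ is tangent. Hence $|\na\Phi|\le|\na(y+V)|\le C$ there. By the maximum principle, after even reflection across the bottom, $|\na\psi|\le C$ in $\Omega_\eta$. Together with \eqref{eq:Ppos}, this gives $|\na P|\le C$ and $-\p_yP\ge c$ in $\Omega_\eta$.

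We can therefore apply the partial hodograph transform \cite{KN}. Define $w$ on $\T^d\times[0,c^2]$ by $P(x,w(x,p))=p$. Then $w(\cdot,0)=\eta$, $\|w\|_{C^1}\le C$ and $w_p\le-1/C$. The equations $\Delta P=-\Delta\phi$ and \eqref{eq:aW} become
\begin{gather*}
\Delta_xw-\frac{2\na_xw\cdot\na_xw_p}{w_p}+\frac{1+|\na_xw|^2}{w_p^2}\,w_{pp}=w_p\Delta\phi\qquad\text{for }p>0,\\
w_p=-\frac{1+|\na_xw|^2}{1-\na V\cdot\na_xw}\qquad\text{for }p=0.
\end{gather*}
The first equation is uniformly elliptic, and the denominator in the second is at least $c$. After modifying the nonlinearities outside the range of $(x,Dw)$, the problem has the form
\[
A^{ij}(Dw)\p_{ij}w=B(x,Dw),\qquad w_p=g(x,\na_xw)\ \text{ on }\{p=0\},
\]
with $A$ uniformly elliptic and with $A,B,g$ and their derivatives bounded.

For such problems, a $C^1$ bound implies a local $C^{1,\alpha_0}$ bound up to the boundary for some $\alpha_0>0$, by the H\"older gradient estimate of Lieberman-Trudinger \cite{LiT}. Schauder estimates for the tangential difference quotients, which solve linear oblique derivative problems, then bound all higher derivatives near $p=0$. This proves the claim.

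{\it Step 2. Continuation.} Let $\Gamma$ be the set of speeds that admit a smooth wave satisfying \eqref{RT}. It contains $0$, since $a[-\phi]=1$. At each such wave, $\cF'(\eta):\rH^s\to\rH^{s-1}$ is invertible by Proposition \ref{prop:lin}. The implicit function theorem with $s$ large, Step 1, and part (i) show that $\Gamma$ is open and that the wave is an analytic function of $\gamma\in\Gamma$.

Let $I$ be the component of $\Gamma$ containing $0$. Suppose the asserted limit fails at a finite endpoint. Then Step 1 gives a sequence of waves converging in $C^\infty$ to a wave that satisfies \eqref{RT}. That endpoint would belong to $\Gamma$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:non} (i)]
Let $\rho_0=-\bar\phi$. Since $a[\rho_0]$ is negative somewhere, there is a point $Z\in\Omega_{\rho_0}$ with $P_{\rho_0}(Z)<0$. The operator $G[\rho_0]$ commutes with translations in $x_1$, so $G[\rho_0](\phi-\bar\phi)$ has zero average in $x_1$. Given $\eps>0$, we can thus find a trigonometric polynomial $\rho_1$ with
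\[
\|\p_1\rho_1-G[\rho_0](\rho_0+\phi)\|_{L^\infty}<\eps.
\]
Put $\rho=\rho_0+\gamma^{-1}\rho_1$. As $|\gamma|\to\infty$, we have $\rho\to\rho_0$ in $C^{1,\alpha}$ and $P_\rho(Z)\to P_{\rho_0}(Z)$. Moreover, $\cF(\rho)=\p_1\rho_1-G[\rho](\rho+\phi)$ is eventually smaller than $2\eps$ in $L^\infty$.

If waves with $a\ge0$ existed for an unbounded set of speeds, Lemma \ref{lem:slide} (ii) would give $P_{\rho_0}(Z)\ge-2C\eps$, with $C$ independent of $\eps$. This is false for small $\eps$.
\end{proof}

The last proof rests on a loss of ellipticity. When $d\ge2$ and $a(x_0)=0$, the symbol $\ell(x_0,\cdot)$ vanishes on the directions orthogonal to $W(x_0)$. We choose a pressure that is rough at every point and in every direction.

\begin{proof}[Proof of Theorem \ref{th:non} (ii)]
Choose $n_j\in\mathbb Z^d\setminus\{0\}$ such that $R_j=|n_j|$ satisfies $R_{j+1}\ge2R_j$ and $R_{j+1}/R_j\to\infty$, and such that the vectors $n_j/R_j$ accumulate at every point of the unit sphere. Let
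\[
\phi_\sharp(x)=\sum_jR_j^{-k-\alpha}\cos(n_j\cdot x)\in\rC^{k,\alpha}(\T^d).
\]
Let $\eta\in C^{k,\alpha}$ be a wave for $\phi=\phi_0+\eps\phi_\sharp$. By \eqref{eq:aW}, $a=1$ at the critical points of $\eta$. So it suffices to show that $a$ has no zero.

Suppose $a(x_0)=0$, and move the origin to $(x_0,\eta(x_0))$. Write $W_0=W(0)$ and $N_0=N(0)$. Choose a unit vector $\omega$ orthogonal to $W_0$. Pass to a subsequence along which $n_j/R_j\to\omega$ and $n_j\cdot x_0\to\vartheta$ modulo $2\pi$.

{\it Step 1. Rescaling.} Let $r_\phi$, $r_\eta$ and $r_\psi$ be the remainders in the Taylor expansions of degree $k$ of $\phi$, $\eta$ and $\psi$ at the origin. The Taylor polynomial of $\psi$ is harmonic, and hence so is $r_\psi$. Insert the expansions in the boundary conditions
\[
\psi=\eta+\phi,\qquad\p_y\psi=\na\eta\cdot(\na_x\psi+\gamma e_1)\qquad\text{on }\Sigma_\eta.
\]
Using $\p_y\psi(0)=1-a(0)=1$, we get
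\begin{align*}
r_\psi(x,\eta(x))-r_\phi(x)&=Q_1(x)+O(|x|^{k+1+\alpha}),\\
N_0\cdot\na r_\psi(x,\eta(x))-W_0\cdot\na r_\eta(x)&=Q_2(x)+O(|x|^{k-1+2\alpha}),
\end{align*}
where $Q_1$ and $Q_2$ are polynomials. The left sides are $O(|x|^{k+\alpha})$ and $O(|x|^{k-1+\alpha})$ respectively. This forces $Q_1=O(|x|^{k+1})$ and $Q_2=O(|x|^k)$.

Now replace each remainder $r$ by $R_j^{k+\alpha}r(\cdot/R_j)$. Along a further subsequence these converge locally in $C^k$ to functions $F$, $E$ and $\Psi$, corresponding to $\phi$, $\eta$ and $\psi$. The limits have polynomial growth, and their derivatives of order $k$ have finite global $C^\alpha$ seminorms. The function $\Psi$ is harmonic in the half-space $\{y<\na\eta(0)\cdot x\}$. On its boundary,
\begin{equation}\label{eq:limit}
\Psi=F,\qquad N_0\cdot\na\Psi=W_0\cdot\na E.
\end{equation}

The smooth part $\phi_0$ does not contribute to $F$. On compact sets, the $i$th term of $\phi_\sharp$ contributes $O((R_i/R_j)^{1-\alpha})$ for $i<j$ and $O((R_j/R_i)^\alpha)$ for $i>j$. So only the term $i=j$ survives, and $F(x)=\eps\cos(\omega\cdot x+\vartheta)$ plus a polynomial.

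{\it Step 2. The limit problem.} Let $\Psi_0$ be the bounded harmonic function in the half-space with boundary values $\eps\cos(\omega\cdot x+\vartheta)$. On the boundary, $N_0\cdot\na\Psi_0=\eps\Lambda\cos(\omega\cdot x+\vartheta)$, where $\Lambda=\lambda(0,\omega)>0$. The difference $\Psi-\Psi_0$ has polynomial growth and polynomial boundary values. By reflection and Liouville's theorem, it is a polynomial. Thus \eqref{eq:limit} gives
\[
W_0\cdot\na E=\eps\Lambda\cos(\omega\cdot x+\vartheta)+Q(x)
\]
for some polynomial $Q$.

Let $\mathcal Dg=g(\cdot+\pi\omega)-g$, and take an integer $m>\max\{k,\deg Q\}$. The function $\mathcal D^mE$ is bounded, because $\na^kE$ has a finite $C^\alpha$ seminorm. On the other hand,
\[
W_0\cdot\na\mathcal D^mE=(-2)^m\eps\Lambda\cos(\omega\cdot x+\vartheta).
\]
Since $W_0\cdot\omega=0$, the right side is a nonzero constant along some path $t\mapsto x+tW_0$. Then $\mathcal D^mE$ grows linearly in $t$ along that path, which is a contradiction. This proves (ii).

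For the final assertion of the theorem, let $b=\infty$ and $\phi=2\cos x_1+\eps\phi_\sharp$. As $\eps\to0$, $a[-\bar\phi]\to1-2\cos x_1$ uniformly. So for small $\eps\ne0$, both (i) and (ii) apply. Together they exclude all waves of class $C^{k,\alpha}$ when $|\gamma|$ is large.
\end{proof}

\end{document}
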